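\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,mdframed,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}

\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\C{\mathbf{C}}
\def\R{\mathbb{R}}
\def\calS{\mathcal{S}}
\def\calC{\mathcal{C}}
\def\calO{\mathcal{O}}

\begin{document}

\title{The Optimal Recovery Threshold of $\epsilon$-Approximate Coded Matrix Multiplication at Every Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that each worker node stores a $1/m$ fraction of two matrices. Jeong, Devulapalli, Cadambe and Calmon showed that, with unlimited precision, any $m$ nodes can give the product to within any $\epsilon>0$, whereas exact recovery takes $2m-1$ nodes. We determine the whole trade-off between these two results. If the workers keep $\rho\geq1$ times as many bits as are wanted in the product, the optimal recovery threshold is $m-1+\lceil m/\lfloor\rho\rfloor\rceil$. An explicit weighted version of MatDot codes attains it. The converse is non-asymptotic and covers every block partition, every choice of encoding coefficients and every decoder, linear or not. For integer $\rho$, we show that the same threshold is optimal among all linear schemes, in which workers store arbitrary linear forms of the entries at unequal precisions and compute arbitrary bilinear functions of them. For fractional $\rho$ such schemes can do better, and we find their optimal threshold exactly for one straggler and to within one node in general.
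\end{abstract}

\section{Introduction}
A coded computation protects a matrix product $\A\B$ against stragglers by giving each of $P$ workers an encoded part of the inputs. Its recovery threshold is the number of workers that the master node must wait for in the worst case. When a worker holds a $1/m$ fraction of each matrix, MatDot codes have threshold $2m-1$ \cite{matdot}, which is optimal among linear codes for exact recovery \cite{yu}. Jeong, Devulapalli, Cadambe and Calmon \cite{jeong} discovered that the threshold falls to $m$ as soon as an arbitrarily small error $\epsilon$ is allowed.

Their code places all evaluation points within $O(\epsilon)$ of zero, so it is ill-conditioned, and they left the existence of numerically stable approximate codes open. Wang, Jia and Jafar \cite{wjj} then found that this particular code needs $m$ digits at the workers for each correct digit of the product. They noted that their analysis does not exclude better designs. Two questions remain. Is the factor $m$ forced on every code with threshold $m$? And what is the best threshold if we can afford only, say, twice the precision of the output? This paper answers both.

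\subsection{Summary of Results}
We use the model of \cite{jeong}, except that worker outputs are known only to within a fraction $\sigma$ of their range. Our main result is that, for $m\leq k<P$, the least error achievable from any $k$ nodes has order
\[
\sigma^{1/L},\qquad L=\Big\lceil \frac{m}{k-m+1}\Big\rceil .
\]
Thus, if workers keep $\rho$ bits for each correct bit of the product, the optimal threshold is $m-1+\lceil m/\lfloor\rho\rfloor\rceil$. The endpoint $\rho=1$ gives $2m-1$, and the endpoint $\rho\geq m$ gives the threshold of \cite{jeong}. The factor $m$ is therefore unavoidable at threshold $m$. However, most of the saving is much cheaper, as Table~\ref{tab} shows.

\begin{table}[h]
\centering
\begin{tabular}{lccccccc}
\toprule
Precision ratio $\rho$ & 1 & 2 & 3 & 4 & 5 & 10 & 20\\
Optimal threshold & 39 & 29 & 26 & 24 & 23 & 21 & 20\\
\bottomrule
\end{tabular}
\caption{The trade-off for $m=20$.}
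\label{tab}
\end{table}

Our second result removes the assumption that encoders take scalar combinations of blocks. We prove that every linear scheme that tolerates a straggler satisfies $m\leq(k+1)\gamma(\rho)$, where $\gamma$ interpolates $\rho/(\rho+1)$ linearly between integers. Our codes meet this bound at every integer $\rho$. At rational $\rho$, mixtures of them meet it exactly for one straggler, and to within one node for any number of stragglers.

\subsection{Related Work}
The closest works are \cite{jeong} and \cite{wjj}. The lower bound in \cite{wjj} concerns the approximate MatDot encoder at threshold $m$, and treats the coefficients of the product polynomial as independent random scalars. Our bounds are for worst-case error and apply to all encoders in the model and all thresholds. Kiani and Draper \cite{kiani} build on \cite{jeong} to obtain estimates that improve as more workers respond. Cadambe et al.\ \cite{dp} analyze the precision of a related scheme for private multiplication. The codes in \cite{fahim,rt} improve numerical stability at the thresholds for exact recovery.

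Scaling the blocks of $\A$ and $\B$ by reciprocal weights, as we do, appears in the work of Tang, Konstantinidis and Ramamoorthy \cite{tang}. They trade precision against threshold for bounded \emph{integer} matrices, and remove interference by rounding and modular reduction. This is not available for real inputs.

Balancing approximation error against rounding error in bilinear algorithms goes back to Bini, Lotti and Romani \cite{blr}. Liu \cite{liu} recently studied the optimal precision of algorithms with a given number of products by semialgebraic methods. We also use such methods, but our lower bounds come from the requirement that any one worker may be missing. Our first converse uses a column selection theorem of Guruswami and Sinop \cite{gs}. Our second adapts Harder--Narasimhan filtrations of codes and their behavior under duality, as developed by Randriambololona \cite{hn}, to modules over power series. We prove the version that we need.

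\section{System Model and Problem Statement}\label{sec:model}
\subsection{Notations}
Let $[n]=\{1,\dots,n\}$. We write $\|\cdot\|$ for the Euclidean or Frobenius norm and $\|\cdot\|_{\max}$ for the largest absolute entry. For a polynomial or series $f$, the coefficient of $x^j$ is $[x^j]f$, and $\|f\|_1$ is the sum of the absolute values of the coefficients. Logarithms are to base $2$. Matrix blocks are indexed from $0$.

\subsection{System Model}
The inputs are $\A,\B\in\R^{n\times n}$, where $m$ divides $n$. After scaling, we assume $\|\A\|,\|\B\|\leq1$. As in \cite{jeong}, a \emph{block code} chooses $p,q$ with $pq=m$ and splits $\A$ into a $p\times q$ grid and $\B$ into a $q\times p$ grid of equal blocks. Node $i\in[P]$ receives
\[
\widetilde\A_i=\sum_{u,j}\alpha_i[u,j]\A_{u,j},\qquad
\widetilde\B_i=\sum_{j,v}\beta_i[j,v]\B_{j,v},
\]
where $\alpha_i\in\R^{p\times q}$ and $\beta_i\in\R^{q\times p}$. Each entry of $\widetilde\A_i\widetilde\B_i$ ranges over the interval with endpoints $\pm\|\alpha_i\|\|\beta_i\|$. At \emph{noise level} $\sigma\in(0,1]$, the node returns
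\begin{equation}\label{eq:noise}
\widetilde\C_i=\widetilde\A_i\widetilde\B_i+\mathbf Z_i,\qquad
\|\mathbf Z_i\|_{\max}\leq\sigma\|\alpha_i\|\|\beta_i\|,
\end{equation}
where $\mathbf Z_i$ is unknown to the master. We then say that the code uses $b=\log(1/\sigma)$ bits. From the outputs of a set $\calS$ of nodes, the master forms an estimate $\widehat\C_\calS$ by an arbitrary function. Arithmetic at the master is exact. Setting $\sigma=0$ gives the model of \cite{jeong}.

\subsection{Recovery Threshold at Finite Precision}
A code has \emph{error at most $\epsilon$ at threshold $k$} if $\|\widehat\C_\calS-\A\B\|_{\max}\leq\epsilon$ for all inputs, all admissible noise and all $\calS\subseteq[P]$ of size $k$. Let $\epsilon^*(m,k,P,\sigma)$ be the infimum of such $\epsilon$ over all block codes and decoders.

We call $k$ \emph{achievable at precision ratio $\rho$} if, for fixed $n,m,P$, there is a sequence of codes that use $b_l$ bits and have error at most $\epsilon_l>0$ at threshold $k$, with
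\begin{equation}\label{eq:ratio}
\epsilon_l\to0,\qquad \limsup_{l\to\infty}\frac{b_l}{\log(1/\epsilon_l)}\leq\rho .
\end{equation}
Let $K^*(m,P,\rho)$ be the least such $k\leq P$.

\subsection{Summary of Main Result}
\begin{mdframed}
\begin{theorem}\label{thm:main}
Let $m\leq k<P$, $s=k-m+1$ and $L=\lceil m/s\rceil$. For all $0<\sigma\leq1$,
\begin{equation}\label{eq:main}
\frac{\sigma^{1/L}}{2m\sqrt s}\;\leq\;\epsilon^*(m,k,P,\sigma)\;\leq\;\big(6(P-m)\big)^{4s}\sigma^{1/L}.
\end{equation}
Consequently, for all $\rho\geq1$ and $P\geq m$,
\begin{equation}\label{eq:K}
K^*(m,P,\rho)=\min\Big\{P,\;m-1+\Big\lceil\frac m{\lfloor\rho\rfloor}\Big\rceil\Big\}.
\end{equation}
\textbf{(Achievability -- Theorem~\ref{thm:ach})} The upper bound is attained with $p=1$ and a linear decoder.

\noindent\textbf{(Converse -- Theorem~\ref{thm:con})} A code with a $p\times q$ partition has error at least $\sigma^{1/L}/(2p\sqrt s)$. At a threshold below $m$, its error is at least $1/p$.
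\end{theorem}
\end{mdframed}

To deduce \eqref{eq:K} from these bounds, note that a threshold $k<P$ is achievable exactly when $k\geq m$ and $\lceil m/s\rceil\leq\rho$, that is, when $s\geq m/\lfloor\rho\rfloor$. The threshold $k=P$ is achievable without coding. For the partition $p=1$, the constants in both bounds are controlled by the redundancy $P-m$ alone, since $s\leq P-m$.

\section{Theoretical Characterization of $K^*(m,P,\rho)$}
We give the construction and the idea behind it, and then state the converse. Whenever $k\geq m$, we keep the notation $s=k-m+1$ and $L=\lceil m/s\rceil$.

\subsection{Staircase MatDot Codes}
\begin{construction}[Staircase MatDot codes]\label{con:stair}
Let $m\leq k<P$, $r=P-m$ and $0<\delta\leq1$. Split $\A$ into column blocks $\A_0,\dots,\A_{m-1}$ and $\B$ into row blocks $\B_0,\dots,\B_{m-1}$. Put
\[
w_j=\delta^{\lfloor j/s\rfloor},\qquad \lambda_i=\frac{i}{2rP},\qquad
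\ell_i(x)=\prod_{i'\in[P]\setminus\{i\}}\frac{x-\lambda_{i'}}{\lambda_i-\lambda_{i'}} .
\]
Node $i$ uses the encoding coefficients
\[
\alpha_i[j]=w_j\lambda_i^j,\qquad \beta_i[j]=w_j^{-1}\,[x^{r+j}]\ell_i(x)\qquad(0\leq j<m).
\]
For a set $\calS$ of $k$ nodes, let $R_\calS(x)$ be the remainder of $x^r$ modulo $\omega_\calS(x)=\prod_{i\notin\calS}(x-\lambda_i)$, and let $\phi_\calS(x)=x^r-R_\calS(x)$. The master outputs
\[
\widehat\C_\calS=\sum_{i\in\calS}\phi_\calS(\lambda_i)\,\widetilde\C_i .
\]
\end{construction}

\begin{theorem}\label{thm:ach}
At threshold $k$, Construction~\ref{con:stair} has error at most
\begin{equation}\label{eq:ach}
3\delta+5(6r)^{2(k-1)}\sigma\,\delta^{1-L}.
\end{equation}
This also holds for rectangular inputs of norm at most one. In particular, $\epsilon^*(m,k,P,\sigma)\leq(6r)^{4s}\sigma^{1/L}$.
\end{theorem}
The proof is in Appendix~\ref{app:ach}.

\subsection{An Insight behind Staircase MatDot Codes}
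Insert arbitrary weights into the MatDot polynomials:
\[
\Big(\sum_j w_j\A_jx^j\Big)\Big(\sum_l w_l^{-1}\B_lx^{m-1-l}\Big)
=\sum_{j,l}\frac{w_j}{w_l}\A_j\B_l\,x^{m-1+j-l}.
\]
The coefficient of $x^{m-1}$ is still $\A\B$. Interpolation from $k$ fixed points is disturbed only by the terms of degree at least $k$, and these have $j-l\geq s$. So it is enough that $w_j/w_l\leq\delta$ whenever $j-l\geq s$. Noise is amplified by the spread $\max w_j/\min w_j$.

Shrinking the evaluation points, as in \cite{jeong}, amounts to choosing geometric weights. The smallest admissible spread is then $\delta^{-(m-1)/s}$. Weights that stay constant for $s$ steps and then drop by $\delta$ have spread only $\delta^{-\lfloor(m-1)/s\rfloor}=\delta^{1-L}$. Balancing $\delta$ against $\sigma\delta^{1-L}$ gives $\sigma^{1/L}$. Construction~\ref{con:stair} uses Lagrange coefficients in place of monomials for $\B$ so that the final constant does not grow with $m$.

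\subsection{Converse}
\begin{theorem}\label{thm:con}
Suppose that a block code with a $p\times q$ partition and an arbitrary decoder has error at most $\epsilon<1/p$ at threshold $k<P$ and noise level $\sigma$. Then $k\geq m$, and for every integer $d\geq s$,
\begin{equation}\label{eq:con}
\sigma\leq\sqrt m\;p\epsilon\left(p\epsilon\sqrt{\frac{d+1}{d+1-s}}\right)^{\lceil m/d\rceil-1}.
\end{equation}
In particular, $\sigma\leq(2p\sqrt s\,\epsilon)^L$.
\end{theorem}
The proof is in Appendix~\ref{app:con}. It shows that tolerating a straggler makes the encoding vectors of $\A$ more nearly dependent, by a factor of order $\epsilon$, for every $s$ dimensions that they span. After $L-1$ such steps, some input direction is visible to the workers only at scale $\epsilon^{L-1}$.

The choice $d=s$ gives the sharp exponent. Larger $d$ gives bounds that remain useful when $\epsilon$ is fixed and $m$ grows.

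\begin{corollary}\label{cor:fixed}
A block code with $p=1$ that uses $b$ bits and has error at most $1/2$ at threshold $k<P$ satisfies
\[
b\geq\frac{m}{4(k-m+1)}-\frac12\log m .
\]
\end{corollary}
\begin{proof}
With $d=2s-1$, inequality \eqref{eq:con} gives $\sigma\leq\sqrt m\,(\sqrt2/2)^{\lceil m/d\rceil}\leq\sqrt m\,2^{-m/(4s)}$.
\end{proof}
Thus threshold $m$ costs $\Omega(m)$ bits even for one correct bit of output.

\begin{remark}
The converse does not need adversarial noise. It holds if outputs are rounded to the nearest multiple of $2\sigma\|\alpha_i\|\|\beta_i\|$, with ties going toward zero. It also holds if only the entries of $\widetilde\A_i$ are rounded in this way, to multiples of $2\sigma\|\alpha_i\|$. In both cases every responding node returns zero on the test inputs of Appendix~\ref{app:con}, which is all that the proof uses.
\end{remark}

\subsection{Staircase PolyDot Codes}
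The same weights apply to the PolyDot (entangled polynomial) codes of \cite{matdot,yu}, whose exact threshold is $p^2q+q-1$.

\begin{theorem}\label{thm:poly}
Fix $p,q$, an integer $1\leq a\leq q$ and $P\geq k=p^2q+a-1$. There are block codes with a $p\times q$ partition whose error at threshold $k$ is $O(\sigma^{1/\lceil q/a\rceil})$. The constant depends only on $p,q,P$.
\end{theorem}
\begin{proof}
Let $w_j=\delta^{\lfloor j/a\rfloor}$. Give node $i$ the values at $x=i$ of
\[
\sum_{u,j}w_j\A_{u,j}x^{qu+j}\qquad\text{and}\qquad\sum_{l,v}w_l^{-1}\B_{l,v}x^{q-1-l+pqv}.
\]
In the product, $\A_{u,j}\B_{l,v}$ has weight $w_j/w_l$ and degree $q(u+pv)+q-1+(j-l)$. Since $|j-l|<q$, block $(u,v)$ of $\A\B$ is the coefficient of degree $q(u+pv)+q-1<k$. A term of degree at least $k$ has $j-l\geq a$, and hence weight at most $\delta$. Also, $\|\alpha_i\|\|\beta_i\|=O(\delta^{1-\lceil q/a\rceil})$. Interpolating any $k$ outputs by a polynomial of degree less than $k$ therefore gives error $O(\delta+\sigma\delta^{1-\lceil q/a\rceil})$. Take $\delta=\sigma^{1/\lceil q/a\rceil}$.
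\end{proof}

For $a=1$, this reaches the threshold $p^2q$ of \cite{jeong} at precision ratio $q$. The decoder in \cite{jeong} extracts a coefficient of degree $p^2q-1$ from points of size $O(\epsilon)$, which calls for ratio $p^2q$.

\section{General Linear Schemes}\label{sec:gen}
One might hope to improve on Theorem~\ref{thm:main} by partitioning more finely, by assigning several products to a node, or by storing some numbers more accurately than others. We now allow all of these.

\subsection{Formulation}
Let $N=n^2$ and $h=N/m$. List the entries of $\A$ and $\B^T$ in the same order as $x,y\in\R^N$, so that $\operatorname{tr}(\A\B)=x^Ty$. In a \emph{linear scheme}, node $i$ stores
\[
\widetilde x_i=F_ix+\Sigma_iz_i,\qquad \widetilde y_i=G_iy+\Sigma_i'z_i' .
\]
Here $F_i,G_i\in\R^{h\times N}$ are arbitrary matrices whose rows are normalized to have norm at most one. The matrices $\Sigma_i,\Sigma_i'$ are diagonal, with diagonal entries in $(0,1]$, and $z_i,z_i'\in[-1,1]^h$ are unknown errors. A node may return any number of bilinear functions of $(\widetilde x_i,\widetilde y_i)$, computed exactly, and the master combines them linearly. Each entry of $\widehat\C_\calS$ thus has the form $\sum_{i\in\calS}\widetilde x_i^TD_i\widetilde y_i$, where the matrices $D_i$ depend on $\calS$ and on the entry.

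A number stored with error bound $\sigma$ costs $\log(1/\sigma)$ bits. The scheme \emph{uses $b$ bits} if the average cost at each node is at most $b$, that is, if $\det\Sigma_i\det\Sigma_i'\geq2^{-2hb}$ for all $i$. Error and achievability are defined as in Section~\ref{sec:model}.

\subsection{The Optimal Trade-off}
Let $\gamma:[0,\infty)\to[0,1)$ satisfy $\gamma(l)=l/(l+1)$ at the integers and be linear between consecutive integers. This function is increasing and concave.

\begin{mdframed}
\begin{theorem}\label{thm:gen}
Let $\rho\geq1$ and $k<P$.

\noindent\textbf{(Converse)} If linear schemes achieve threshold $k$ at precision ratio $\rho$, then
\begin{equation}\label{eq:gen}
m\leq(k+1)\,\gamma(\rho).
\end{equation}
\textbf{(Achievability)} If $\rho$ is an integer, \eqref{eq:gen} is also sufficient. If $\rho$ is rational and $n$ is a multiple of a suitable integer depending on $m$ and $\rho$, then \eqref{eq:gen} is sufficient for $P=k+1$, and $m\leq k\gamma(\rho)$ is sufficient for every $P$.
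\end{theorem}
\end{mdframed}
The proof is in Appendix~\ref{app:gen}. For integer $\rho$, condition \eqref{eq:gen} says $k\geq m-1+m/\rho$, so staircase MatDot codes are optimal among all linear schemes. For fractional $\rho$ the extra freedom helps. With $m=20$ and $\rho=3/2$, block codes need $39$ nodes to tolerate a straggler. Linear schemes need at least $34$, and $35$ suffice for any number of stragglers.

\begin{remark}
Since $\gamma(\rho)\leq\rho/2$, Theorem~\ref{thm:gen} gives $k\geq2m/\rho-1$, with strict inequality for $\rho>1$. The same number of bits would store a $\rho/m$ fraction of each input at precision ratio one. When $m/\rho$ is an integer, exact MatDot codes then have threshold $2m/\rho-1$. So if memory is counted in bits, no linear scheme gains from approximation. This extends the negative conclusion of \cite{wjj} from one code to all linear schemes, in our worst-case model. The gain in Table~\ref{tab} is available when the word length is fixed and exceeds the accuracy that is needed.
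\end{remark}

\section{Discussion and Future Work}
The thresholds $2m-1$ and $m$ are the two ends of one trade-off between fault tolerance and precision, and Theorem~\ref{thm:main} determines it for all block codes and decoders. Several refinements remain open. The constants in \eqref{eq:main} do not match, and we do not know their true growth in $P-m$. Theorem~\ref{thm:gen} leaves a gap of one node when $\rho$ is fractional and there are several stragglers. Its converse, unlike Theorem~\ref{thm:con}, is asymptotic and assumes linear decoding. Finally, for a prescribed partition with $p>1$, Theorem~\ref{thm:poly} is only an achievability result.

\appendices
\section{Proof of Theorem~\ref{thm:ach}}\label{app:ach}
Fix $\calS$ and drop it from the notation. Let $\tau=1/(2r)$, so that $0<\lambda_i\leq\tau$. Let $z=\deg\omega=P-k=r-s+1$, so that $1\leq z\leq r$. We have $\phi=\omega g$, where $g$ is the polynomial part of
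\[
\frac{x^r}{\omega(x)}=x^{s-1}\prod_{i\notin\calS}(1-\lambda_i/x)^{-1},
\]
expanded in powers of $1/x$. Since $z\tau\leq1/2$,
\begin{equation}\label{eq:l1}
\|g\|_1\leq(1-\tau)^{-z}\leq2,\qquad\|\omega\|_1\leq(1+\tau)^z\leq2 .
\end{equation}
Hence $\|\phi\|_1\leq4$. As $\deg R\leq r-s<r$, this gives $\|R\|_1\leq3$.

\emph{Approximation error.} The polynomial $\phi$ vanishes at $\lambda_i$ for $i\notin\calS$, so the decoding sum may be extended to all $i\in[P]$. For $j<m$, the polynomial $x^j\phi(x)$ has degree at most $P-1$ and so equals $\sum_i\lambda_i^j\phi(\lambda_i)\ell_i(x)$. The coefficient of $\A_j\B_l$ in $\widehat\C$ is therefore
\[
\sum_{i=1}^P\phi(\lambda_i)\alpha_i[j]\beta_i[l]
=\frac{w_j}{w_l}[x^{r+l}]\big(x^j\phi(x)\big)
=\mathbf 1_{j=l}-\frac{w_j}{w_l}[x^{r-(j-l)}]R(x).
\]
The last term vanishes unless $j-l\geq s$, and then $w_j/w_l\leq\delta$. For each fixed difference $d=j-l$, the Cauchy--Schwarz inequality gives $\sum_l\|\A_{l+d}\|\|\B_l\|\leq1$. Thus, without noise, $\|\widehat\C-\A\B\|\leq\delta\|R\|_1\leq3\delta$.

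\emph{Noise.} By \eqref{eq:noise}, noise adds at most $\sigma\Gamma$ to the error, where $\Gamma=\sum_{i\in\calS}|\phi(\lambda_i)|\|\alpha_i\|\|\beta_i\|$. We have $\|\alpha_i\|\leq(1-\tau^2)^{-1/2}\leq5/4$ and, by \eqref{eq:l1}, $|\phi(\lambda_i)|\leq2|\omega(\lambda_i)|$. Since $\lfloor(m-1)/s\rfloor=L-1$ and $P-1=z+k-1$,
\[
\|\beta_i\|\leq\delta^{1-L}\|\ell_i\|_1
\leq\frac{\delta^{1-L}(1+\tau)^{P-1}}{\prod_{i'\neq i}|\lambda_i-\lambda_{i'}|}
\leq\frac{2\,\delta^{1-L}(3/2)^{k-1}}{|\omega(\lambda_i)|\prod_{i'\in\calS\setminus\{i\}}|\lambda_i-\lambda_{i'}|}.
\]
If $i$ is the $a$-th smallest element of $\calS$, the last product is at least $(a-1)!\,(k-a)!\,(2rP)^{1-k}$. We sum over $a$ by the binomial theorem, and use $(k-1)!\geq(k/3)^{k-1}$ and $P\leq k+r\leq2rk$. This gives
\[
\Gamma\leq5\,\delta^{1-L}\frac{(6rP)^{k-1}}{(k-1)!}\leq5\,\delta^{1-L}(6r)^{2(k-1)},
\]
which proves \eqref{eq:ach}. We did not use that the inputs are square.

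\emph{Choice of $\delta$.} Put $\delta=(6r)^{4s-2}\sigma^{1/L}$. Since $k-1=(m-1)+(s-1)\leq L(2s-1)$, we have $(6r)^{2(k-1)}\sigma\leq\delta^L$. If $\delta\leq1$, then \eqref{eq:ach} is at most $8\delta\leq(6r)^{4s}\sigma^{1/L}$. If $\delta>1$, the estimate $\widehat\C=0$ already meets this bound. \hfill$\square$

\section{Proof of Theorem~\ref{thm:con}}\label{app:con}
We use only the nodes in $[k+1]$, and put $\bar\epsilon=p\epsilon<1$. Identify $\R^{p\times q}$ with $\R^m$. Let $a_i,b_i\in\R^m$ be $\alpha_i$ and $\beta_i^T$ scaled to unit norm, with zero vectors left as zero.

\begin{lemma}\label{lem:test}
Let $|\calS|=k$ and $\|x\|,\|y\|\leq1$. Suppose that each $i\in\calS$ has $|\langle a_i,x\rangle|\leq\sigma$ or $\langle b_i,y\rangle=0$. Then $|\langle x,y\rangle|\leq\bar\epsilon$.
\end{lemma}
\begin{proof}
Put $x[u,j]$ in the top left entry of $\A_{u,j}$ and $y[v,j]$ in the top left entry of $\B_{j,v}$. Set all other entries to zero. The only entry of $\widetilde\A_i\widetilde\B_i$ that can be nonzero equals $\|\alpha_i\|\|\beta_i\|\langle a_i,x\rangle\langle b_i,y\rangle$. So admissible noise makes all outputs in $\calS$ zero, both for $(\A,\B)$ and for $(-\A,\B)$. One estimate is then within $\epsilon$ of both $\A\B$ and $-\A\B$, so $\|\A\B\|_{\max}\leq\epsilon$. Finally, $\langle x,y\rangle$ is the sum of the top left entries of the $p$ diagonal blocks of $\A\B$.
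\end{proof}

Any $k$ of the vectors $a_i$ span $\R^m$, since otherwise a unit vector $x=y$ orthogonal to them would contradict Lemma~\ref{lem:test}. Hence $k\geq m$.

Call $W\subseteq[k+1]$ \emph{independent} if $(a_i)_{i\in W}$ is linearly independent. For such $W$, let $(x_j^W)_{j\in W}$ be the dual basis in the span of these vectors, so that $\langle x_j^W,a_i\rangle=\mathbf 1_{i=j}$ for $i,j\in W$. Define
\[
\Phi(W)=\sum_{j\in W}\|x_j^W\|^2 .
\]
Since $\|a_j\|=1$ for $j\in W$, we have $\Phi(W)\geq1$ whenever $W$ is nonempty.

\begin{lemma}[Guruswami and Sinop \cite{gs}]\label{lem:gs}
Let $d\geq s\geq1$ be integers and let $X$ be a real matrix with more than $d$ columns. There are $d$ columns of $X$ such that the orthogonal projection $\Pi$ onto their span satisfies
\[
\|X-\Pi X\|^2\leq\frac{d+1}{d+1-s}\;\min_{\operatorname{rank}Y\leq s}\|X-Y\|^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:step}
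Let $d\geq s$, and let $W$ be independent with $|W|>d$. There is $W'\subset W$ with $|W'|=|W|-d$ and
\[
\Phi(W')\leq\frac{d+1}{d+1-s}\,\bar\epsilon^{\,2}\,\Phi(W).
\]
\end{lemma}
\begin{proof}
Write $x_j=x_j^W$ and $E=\operatorname{span}(a_i:i\in W)$. Let
\[
V=\{y\in\R^m:\langle b_i,y\rangle=0\text{ for all }i\in[k+1]\setminus W\}.
\]
Since $k+1=m+s$, we have $\dim V\geq|W|-s$.

Fix $j\in W$. Every $x\in E^\perp\oplus\R x_j$ is orthogonal to $a_i$ for $i\in W\setminus\{j\}$. Lemma~\ref{lem:test} with $\calS=[k+1]\setminus\{j\}$ gives $|\langle x,y\rangle|\leq\bar\epsilon\|x\|\|y\|$ for all such $x$ and all $y\in V$. In other words, the projection of $y$ onto $E^\perp\oplus\R x_j$ has norm at most $\bar\epsilon\|y\|$. Writing $y=y'+y''$ with $y'\in E$ and $y''\in E^\perp$, we obtain
\[
\|y''\|^2+\frac{\langle y',x_j\rangle^2}{\|x_j\|^2}\leq\bar\epsilon^{\,2}\big(\|y'\|^2+\|y''\|^2\big).
\]
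As $\bar\epsilon<1$, the map $y\mapsto y'$ is injective on $V$, and $|\langle y',x_j\rangle|\leq\bar\epsilon\|y'\|\|x_j\|$. Its image $V'$ thus has codimension at most $s$ in $E$, and the projection of $x_j$ onto $V'$ has norm at most $\bar\epsilon\|x_j\|$.

The space $V'$ does not depend on $j$. Removing the $V'$-component from each column of $X=(x_j)_{j\in W}$ therefore gives a matrix $Y$ of rank at most $s$ with $\|X-Y\|^2\leq\bar\epsilon^{\,2}\Phi(W)$. Let $T\subset W$ index the $d$ columns given by Lemma~\ref{lem:gs}, and set $W'=W\setminus T$. The span of $(a_i)_{i\in W'}$ is the orthogonal complement of $(x_j)_{j\in T}$ in $E$. For $j\in W'$, the vector $x_j-\Pi x_j$ lies in this span and has the same inner products as $x_j$ with all $a_i$, $i\in W'$. So it equals $x_j^{W'}$. Hence $\Phi(W')=\|X-\Pi X\|^2$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:con}]
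Choose $W_0\subset[k+1]$ of size $m$ to maximize $|\det(a_i)_{i\in W_0}|$. The maximum is positive, so $W_0$ is independent. Write $x_j=x_j^{W_0}$. By Cramer's rule and maximality, $|\langle a_i,x_j\rangle|\leq1$ for all $i\in[k+1]$. Apply Lemma~\ref{lem:test} to $y=x_j/\|x_j\|$ and $x=\min\{1,\sigma\|x_j\|\}\,y$. It gives $\min\{1,\sigma\|x_j\|\}\leq\bar\epsilon<1$. Thus $\|x_j\|\leq\bar\epsilon/\sigma$ for all $j$, and
\[
\Phi(W_0)\leq m\bar\epsilon^{\,2}/\sigma^2 .
\]
Now apply Lemma~\ref{lem:step} a total of $\lceil m/d\rceil-1$ times, starting from $W_0$. The final set is nonempty, so
\[
1\leq\Big(\frac{d+1}{d+1-s}\,\bar\epsilon^{\,2}\Big)^{\lceil m/d\rceil-1}\frac{m\bar\epsilon^{\,2}}{\sigma^2}.
\]
This is \eqref{eq:con}. For $d=s$, the bound $m\leq Ls\leq2^L(s+1)$ gives
\[
\sigma\leq\big(\sqrt{2(s+1)}\,\bar\epsilon\big)^L\leq(2\sqrt s\,\bar\epsilon)^L. \qedhere
\]
\end{proof}
The last inequality is trivially true when $p\epsilon\geq1$. Since $p\leq m$, the lower bound in \eqref{eq:main} follows in all cases.

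\section{Proof of Theorem~\ref{thm:gen}}\label{app:gen}
For the converse we use only the nodes in $[k+1]$ and only the trace of the estimate. We first replace real numbers by power series, whose coefficients play the role of digits. We then show that tolerating a straggler forces certain sets of inputs to be orthogonal. Counting dimensions gives \eqref{eq:gen}.

\subsection{Passing to Power Series}
Fix a rational $\rho'>\rho$. By \eqref{eq:ratio}, for arbitrarily small $\epsilon>0$ there is a scheme with error at most $\epsilon$ and
\begin{equation}\label{eq:det}
\det\Sigma_i\det\Sigma_i'\geq\epsilon^{2h\rho'}\qquad(i\in[k+1]).
\end{equation}
For each $j\in[k+1]$, add up the diagonal entries of the estimate from $[k+1]\setminus\{j\}$. This gives matrices $D_i^{(j)}$, with $D_j^{(j)}=0$, such that
\begin{equation}\label{eq:form}
\sum_{i=1}^{k+1}(F_ix+\Sigma_iz_i)^TD_i^{(j)}(G_iy+\Sigma_i'z_i')-x^Ty
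\end{equation}
is at most $n\epsilon$ in absolute value for all admissible arguments. Expression \eqref{eq:form} is a bilinear form in $(x,(z_i)_i)$ and $(y,(z_i')_i)$. Evaluating it on standard basis vectors shows that each of its coefficients is at most $n\epsilon$ in absolute value.

Consider the following conditions on $\epsilon$ and the matrices: these coefficient bounds, \eqref{eq:det}, $D_j^{(j)}=0$, the entries of $F_i,G_i$ lie in $[-1,1]$, and $\Sigma_i,\Sigma_i'$ are diagonal with diagonal entries in $(0,1]$. As $\rho'$ is rational, they form a finite system of polynomial equations and inequalities.

We use three standard facts \cite{bpr}. Projections of semialgebraic sets are semialgebraic. A first-order statement that is true over $\R$ is true over every real closed extension of $\R$. The real Puiseux series form a real closed field in which the variable is a positive infinitesimal. By the first fact, the set of $\epsilon$ for which the system is solvable is a finite union of points and intervals, so it contains some interval $(0,\epsilon_0)$. By the other two, the system has a solution in Puiseux series in the variable $\epsilon$. For a suitable positive integer $e$, the substitution $\epsilon=t^e$ turns all entries of this solution into Laurent series in $t$.

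Let $\calO=\R[[t]]$. The inequalities now imply the following.
\begin{itemize}
\item The entries of $F_i,G_i,\Sigma_i,\Sigma_i'$ lie in $\calO$.
\item The series $\det\Sigma_i\det\Sigma_i'$ vanishes to order at most $2h\rho'e$ at $t=0$.
\item The coefficients of \eqref{eq:form} lie in $t^e\calO$. Hence \eqref{eq:form} lies in $t^e\calO$ for all $x,y\in\calO^N$ and $z_i,z_i'\in\calO^h$.
\end{itemize}

Define the $\calO$-modules
\[
M_i=(F_i\calO^N+\Sigma_i\calO^h)/\Sigma_i\calO^h,\qquad
M_i'=(G_i\calO^N+\Sigma_i'\calO^h)/\Sigma_i'\calO^h,
\]
and let $M=\bigoplus_iM_i$ and $M'=\bigoplus_iM_i'$. The encoders induce maps $f=(f_i):\calO^N\to M$ and $g=(g_i):\calO^N\to M'$. Call their images $\calC$ and $\calC'$. All dimensions below are over $\R$.

The module $M_i$ is contained in $\calO^h/\Sigma_i\calO^h$. The latter is a sum of $h$ cyclic modules, and its dimension is the order of vanishing of $\det\Sigma_i$. The same holds for $M_i'$. With $H=(k+1)he$, we obtain
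\begin{equation}\label{eq:dims}
\dim M+\dim M'\leq2\rho'H,\qquad
\dim\ker(t^e|_M)\leq H,\qquad \dim\ker(t^e|_{M'})\leq H .
\end{equation}

Define $\R$-bilinear pairings on $M_i\times M_i'$ by
\[
\langle u,v\rangle_i^{(j)}=[t^{e-1}]\,u^TD_i^{(j)}v .
\]
To see that this does not depend on the representative of $u$, set $x=0$ and $z_{i'}=0$ for $i'\neq i$ in \eqref{eq:form}. The argument for $v$ is symmetric. The pairings satisfy $\langle tu,v\rangle_i^{(j)}=\langle u,tv\rangle_i^{(j)}$, and $\langle\cdot,\cdot\rangle_j^{(j)}=0$. Setting all $z_i,z_i'$ to zero gives
\begin{equation}\label{eq:decode}
\sum_i\langle f_i(x),g_i(y)\rangle_i^{(j)}=[t^{e-1}]\,x^Ty\qquad(x,y\in\calO^N,\ j\in[k+1]).
\end{equation}

\subsection{An Orthogonality Lemma}
A \emph{box} in $M$ is a subspace $U=\bigoplus_iU_i$ with $U_i\subseteq M_i$ and $tU_i\subseteq U_i$. Since $t$ acts nilpotently on $M$, a box is an $\calO$-submodule. A box is \emph{$\theta$-optimal} if it maximizes $\dim(\calC\cap U)-\theta\dim U$ among all boxes. We use the same terms in $M'$, with $\calC'$ in place of $\calC$.

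\begin{lemma}\label{lem:orth}
Let $\theta\in(0,1)$ be irrational. Let $U\subseteq M$ be $\theta$-optimal and let $V\subseteq M'$ be $(1-\theta)$-optimal. If $f(x)\in U$ and $g(y)\in V$, then $[t^{e-1}]\,x^Ty=0$.
\end{lemma}
\begin{proof}
Fix $j$ and define
\[
c(u,v)=\sum_i\Big(\langle u_i,v_i\rangle_i^{(1)}-\langle u_i,v_i\rangle_i^{(j)}\Big).
\]
By \eqref{eq:decode}, $c$ vanishes on $\calC\times\calC'$. Let $U^0=\{u\in U:c(u,V)=0\}$ and $V^0=\{v\in V:c(U,v)=0\}$. These are boxes, because $U$ and $V$ are boxes, $c$ is a sum over nodes, and $c(tu,v)=c(u,tv)$. The form $c$ induces a perfect pairing between $U/U^0$ and $V/V^0$. Let $d$ be their common dimension.

Suppose that $d>0$. By the optimality of $U$, the image of $\calC\cap U$ in $U/U^0$ has dimension
\[
\dim(\calC\cap U)-\dim(\calC\cap U^0)\geq\theta d .
\]
The inequality is strict because $\theta d$ is irrational. Likewise, the image of $\calC'\cap V$ in $V/V^0$ has dimension greater than $(1-\theta)d$. But these images are orthogonal under a perfect pairing, so their dimensions add up to at most $d$. This is a contradiction.

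Hence $c$ vanishes on $U\times V$. Restricting to $U_j\times V_j$ and using $\langle\cdot,\cdot\rangle_j^{(j)}=0$, we find that $\langle U_j,V_j\rangle_j^{(1)}=0$. This holds for every $j$. The lemma now follows from \eqref{eq:decode} with superscript $(1)$.
\end{proof}

\subsection{Counting Dimensions}
\begin{lemma}\label{lem:grid}
If $X,X'$ are independent and identically distributed in $[0,a]$, then $\mathbb E\min\{1,|X-X'|\}\leq\gamma(a)$.
\end{lemma}
\begin{proof}
Let $\xi$ be uniform on $[0,1)$ and independent of $X,X'$. The expectation equals the probability that $\lfloor X+\xi\rfloor\neq\lfloor X'+\xi\rfloor$. Given $\xi$, these two integers are independent and identically distributed in $\{0,\dots,J\}$, where $J=\lfloor a+\xi\rfloor$. They agree with probability at least $1/(J+1)$, so they differ with probability at most $\gamma(J)$. Finally, $\mathbb E\gamma(J)=\gamma(a)$ by the definition of $\gamma$.
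\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:gen}]
Consider the finitely many integer points $(\dim U,\dim(\calC\cap U))$, where $U$ is a box. Let $\psi$ be their least concave majorant on $[0,\dim M]$, continued to the right by the constant $\dim\calC$. Then $\psi(0)=0$, and $\psi$ is concave and piecewise linear with rational slopes in $[0,1]$. For $\theta\in(0,1)$, let $\mu(\theta)\in[0,\dim M]$ be the length of the initial interval on which the slope exceeds $\theta$. Integrating the slope by its level sets gives
\begin{equation}\label{eq:layer}
\psi(a)=\int_0^1\min\{a,\mu(\theta')\}\,d\theta'\qquad(a\geq0).
\end{equation}

Fix an irrational $\theta\in(0,1)$. The function $\psi(a)-\theta a$ has its unique maximum at $a=\mu(\theta)$, which is a vertex of the majorant. So there is a $\theta$-optimal box $U$ with $\dim U=\mu(\theta)$ and $\dim(\calC\cap U)=\psi(\mu(\theta))$. Let $\kappa$ be the codimension of the image of $f^{-1}(U)$ in $(\calO/t^e\calO)^N$. We bound $\kappa$ from above.

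Let $Q=\calO^N/f^{-1}(U)\cong\calC/(\calC\cap U)$ and $U^+=\{u\in M:t^eu\in U\}$. Since $Q$ is finite-dimensional,
\[
\kappa=\dim(Q/t^eQ)=\dim\ker(t^e|_Q)=\dim(\calC\cap U^+)-\dim(\calC\cap U).
\]
The space $U^+$ is a box, and $\dim U^+\leq\dim U+H$ by \eqref{eq:dims}. Using \eqref{eq:layer}, we get
\[
\kappa\leq\psi(\mu(\theta)+H)-\psi(\mu(\theta))
=\int_0^1\min\big\{H,(\mu(\theta')-\mu(\theta))_+\big\}\,d\theta'=:\Delta(\theta).
\]

Define $\Delta'$ from $\calC'$ in the same way. There is then a $(1-\theta)$-optimal box $V\subseteq M'$ for which the image of $g^{-1}(V)$ in $(\calO/t^e\calO)^N$ has codimension $\kappa'\leq\Delta'(1-\theta)$. The form $[t^{e-1}]x^Ty$ is nondegenerate on this space of dimension $Ne$. By Lemma~\ref{lem:orth} the two images are orthogonal, so $\kappa+\kappa'\geq Ne$. Therefore
\begin{equation}\label{eq:point}
Ne\leq\Delta(\theta)+\Delta'(1-\theta)\qquad\text{for all irrational }\theta\in(0,1).
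\end{equation}

By symmetry in $\theta,\theta'$, and by Lemma~\ref{lem:grid} applied to $\mu(\theta)/H$ with $\theta$ uniform,
\[
\int_0^1\Delta(\theta)\,d\theta
=\frac12\int_0^1\!\!\int_0^1\min\{H,|\mu(\theta)-\mu(\theta')|\}\,d\theta\,d\theta'
\leq\frac H2\,\gamma\Big(\frac{\dim M}{H}\Big).
\]
The same holds for $\Delta'$ and $M'$. Integrating \eqref{eq:point}, and using \eqref{eq:dims} and the fact that $\gamma$ is concave and increasing, we obtain
\[
Ne\leq\frac H2\Big[\gamma\Big(\frac{\dim M}H\Big)+\gamma\Big(\frac{\dim M'}H\Big)\Big]\leq H\gamma(\rho').
\]
Since $N=mh$ and $H=(k+1)he$, this says $m\leq(k+1)\gamma(\rho')$. Let $\rho'$ decrease to $\rho$.
\end{proof}

\subsection{Achievability}
We first view a staircase code as a linear scheme. Store the entries of $\widetilde\A_i/\|\alpha_i\|$ and $\widetilde\B_i/\|\beta_i\|$, each with error at most $\sigma$. Each entry of their product then changes by at most $2\sqrt n\sigma+n\sigma^2\leq3n\sigma$, so Theorem~\ref{thm:ach} applies with noise level $3n\sigma$. Let $l$ be a positive integer. A staircase code with $m'$ blocks and threshold $k'$ has $\lceil m'/(k'-m'+1)\rceil\leq l$ whenever
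\begin{equation}\label{eq:piece}
m'\leq(k'+1)\frac l{l+1}.
\end{equation}
In that case it achieves error $O(\epsilon)$ with $l\log(1/\epsilon)$ bits per stored number. Taking $(m',k',l)=(m,k,\rho)$ proves the claim for integer $\rho$.

Now let $\rho$ be rational and not an integer. Let $l$ range over $\lfloor\rho\rfloor$ and $\lceil\rho\rceil$, and choose rational weights $\pi_l>0$ with $\sum_l\pi_l=1$ and $\sum_l\pi_ll=\rho$. Then $\sum_l\pi_l\,l/(l+1)=\gamma(\rho)$. Assume that $\pi_ln/(m(l+1))$ is an integer for both values of $l$.

The matrix $\A\B$ is a sum of $n$ outer products of a column and a row. A node has $n/m$ \emph{slots}, each holding one coded column and one coded row. A staircase code with $m'$ blocks that occupies $c$ slots at each of its nodes computes a sum of $m'c$ outer products. At every node, we give $\pi_ln/m$ slots a precision of $l\log(1/\epsilon)$ bits. The average is $\rho\log(1/\epsilon)$ bits. It remains to fill these slots with codes that satisfy \eqref{eq:piece} and together cover at least $n$ outer products, padding with zeros if necessary. The sum of their estimates then has error $O(\epsilon)$.

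\emph{Case $m\leq k\gamma(\rho)$.} For each $l$, use one code on all $P$ nodes, with threshold $k$ and $m_l=\lceil kl/(l+1)\rceil$ blocks. Since $m_l\leq(kl+l)/(l+1)$, condition \eqref{eq:piece} holds. The number of outer products covered is
\[
\sum_l m_l\pi_l\frac nm\geq k\gamma(\rho)\frac nm\geq n .
\]

\emph{Case $P=k+1$ and $m\leq P\gamma(\rho)$.} Since $\gamma<1$, we have $m\leq k$. If $\rho\geq m$, a single staircase code suffices, by \eqref{eq:piece} with $l=m$. Otherwise $l+1\leq m+1\leq P$ for both values of $l$. Arrange the nodes in a cycle. For each $l$ and each of the $P$ starting points, place a code with $m'=k'=l$ on $l+1$ consecutive nodes, using $\pi_ln/(m(l+1))$ slots at each. Every node belongs to $l+1$ of these codes, so it uses exactly its $\pi_ln/m$ slots. Each code satisfies \eqref{eq:piece} and tolerates one straggler. The number of outer products covered is
\[
\sum_lP\,\frac{l\,\pi_l}{l+1}\cdot\frac nm=P\gamma(\rho)\frac nm\geq n .
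\]
This completes the proof of Theorem~\ref{thm:gen}. \hfill$\square$

\end{document}
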